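# Tight Bounds for Constructing the Greedy Spanner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alewijnse, Bouts, ten Brink and Buchin computed the greedy $t$-spanner of $n$ uniformly distributed points in the plane in $O(n\log^2 n\log^2\log n)$ expected time. They asked how long its longest edge is, whether their results extend to higher dimensions, and whether subquadratic time is possible on all inputs.

We answer these questions. For uniform points of unit density in any fixed dimension $d\ge2$, the longest edge has length $\Theta((\log n)^{1/d})$ with high probability, and the greedy spanner can be computed in $O(n)$ expected time. For arbitrary points in the plane and every rational $t>1$, no $O(n^{2-\delta})$ time algorithm exists unless the Strong Exponential Time Hypothesis fails.

## 1 Introduction

Consider a graph on $n$ points in $\mathbb R^d$ whose edges are weighted by their lengths. A *$t$-path* between $u$ and $v$ is a path of length at most $t|uv|$, and the graph is a *$t$-spanner* if every pair has one. The *greedy spanner* is obtained by going through all pairs by increasing distance and inserting those that do not yet have a $t$-path. It has bounded degree and small weight [10], but it is expensive to compute. Bose et al. [6] need $O(n^2\log n)$ time in any fixed dimension, and $O(n^2\log^2n)$ time is possible in linear space [3].

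Random inputs are easier. We call $P$ *uniform* if it consists of $n$ independent uniform points in $Q=[0,n^{1/d}]^d$. Alewijnse et al. [2] proved that uniform planar sets are locally-$O(\log n)$-bridged (see Section 2). It follows that $t$-paths between points at distance $O(\log n)$ guarantee $t$-paths between all points, and this gives their expected time bound. Bar-On and Carmi [5] later stated an expected bound of $O(n\log n)$. For the exact greedy spanner, their argument uses an assumption on the queried pairs that they support by experiments.

We first determine the right distance scale. Uniform planar sets are locally-$O(\log^{2/3}n)$-bridged, and the exponent is optimal. By using many bridges at once, we show that $t$-paths between points at distance
$$\Theta\big(\sqrt{\log n}\,/\sqrt[4]{t-1}\big)$$
already suffice, and that the longest greedy edge has this order. The experiments in [2] suggested $\log n/(\sqrt[4]{t-1}\log\log n)$. That dependence on $t$ is therefore correct, while the dependence on $n$ is not. We prove both results in all dimensions.

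Next, we compute the greedy spanner of a uniform set in optimal $O(n)$ expected time. We also test whether an arbitrary edge set $E$ on it is a $t$-spanner in $O(n+|E|)$ expected time.

Finally, we reduce Orthogonal Vectors to computing the greedy spanner in the plane, for every rational $t>1$. Under the Strong Exponential Time Hypothesis (SETH), the algorithm of [6] is thus optimal up to a factor $n^{o(1)}$. The quadratic lower bound noted in [6] concerns abstract metric spaces and does not apply to points given by coordinates.

Section 2 introduces chains of bridges, and Section 3 finds them in uniform sets. Section 4 gives the algorithms. Section 5 gives the lower bound and depends only on Lemma 2.

## 2 Bridging with Chains

We use the following notions from [2]. The *ellipse* of a pair $(p,q)$ is $\{z:|pz|+|zq|\le t|pq|\}$. It contains every $t$-path between $p$ and $q$. The pair is *mandatory* if its ellipse contains no other point of $P$, in which case it is an edge of every $t$-spanner.

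For distinct $a,b,p,q$, the pair $(p,q)$ *bridges* $(a,b)$ if $t|ap|+|pq|+t|qb|\le t|ab|$. The set $P$ is *$\lambda$-bridged* if every pair $(a,b)$ with $|ab|>\lambda$ is bridged by a mandatory pair. It is *locally-$\lambda$-bridged* if that pair can be chosen within distance $\lambda$ of $a$.

A *chain* from $x$ to $y$, where $x,y\in\mathbb R^d$, is a sequence of $k\ge1$ mandatory pairs $(p_i,q_i)$. Its *cost* is
$$t|xp_1|+\sum_{i\le k}|p_iq_i|+t\sum_{i<k}|q_ip_{i+1}|+t|q_ky|,$$
and its *saving* is $t|xy|$ minus its cost. A pair $(a,b)$ is *chain-bridged* if some chain from $a$ to $b$ has nonnegative saving and uses only pairs shorter than $|ab|$.

**Lemma 1.** *A graph on $P$ is a $t$-spanner if every pair that is not chain-bridged has a $t$-path. No greedy edge is chain-bridged.*

*Proof.* Let $(a,b)$ be chain-bridged, and suppose all shorter pairs have $t$-paths. Then the pairs of the chain are edges. The gaps of the chain are shorter than $|ab|$, so they have $t$-paths. Hence $(a,b)$ has a $t$-path. This gives the first claim by induction on length, and the second by the definition of the greedy spanner. ∎

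The next lemma is a form of the standard cycle property of greedy spanners [4].

**Lemma 2.** *Let $G$ be the greedy spanner and $u,v\in P$. Let $\pi$ be a path of positive length in $G$ from $u'$ to $v'$ that does not use $uv$. If $t|uu'|+|\pi|+t|v'v|\le t|uv|$, then $uv\notin G$.*

*Proof.* The pairs $(u,u')$ and $(v',v)$ have $t$-paths before $uv$ is considered. So $G$ has a $t$-path from $u$ to $v$ that avoids $uv$. If $uv\in G$, we get a cycle of length at most $(t+1)|uv|$. Its last inserted edge has length at least $|uv|$ and so already had a $t$-path, a contradiction. ∎

To find chains we use a thin version of the box configuration of [2]. Let $1<t\le T$ and $\varepsilon=t-1$. A *cell* of length $\ell$ is a box with one side of length $\ell$, parallel to its *axis*, and $d-1$ sides of length $\sqrt\varepsilon\,\ell$. Put $s=\ell/(10T)$ and $h=\sqrt\varepsilon\,s/(4T)$.

Let $R_1$ and $R_2$ consist of the points within distance $h$ of the axis whose axial coordinate, measured from the centre, lies in $[-2s,-s]$ and $[s,2s]$ respectively. Each fills a fraction $\nu=\nu(d,T)>0$ of the cell. The cell is *good* if it contains exactly two points of $P$, one in $R_1$ and one in $R_2$. A *tube* is a row of congruent cells placed end to end along a common axis.

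**Lemma 3.** *The two points of a good cell form a mandatory pair. Any $g\ge1$ good cells of a tube with axis $x'y'$ give a chain from $x'$ to $y'$ with saving at least $g\varepsilon s$.*

*Proof.* The two points satisfy $2s\le|pq|\le5s$. Every point of their ellipse is within the semi-minor axis $\frac12\sqrt{t^2-1}\,|pq|$ of the segment $pq$. So its axial coordinate is at most $2s+\frac52Ts<\ell/2$ in absolute value. Its distance from the axis is at most $h+\frac52\sqrt{2T\varepsilon}\,s<\sqrt\varepsilon\,\ell/2$. Thus the ellipse lies in the cell.

The polygonal line from $x'$ through the $2g$ points to $y'$ has at most $3g$ segments. Each has axial extent $\Delta\ge2s$ and length at most $\Delta+(2h)^2/(2\Delta)\le\Delta+h^2/s$. The cost is therefore at most $t|x'y'|+3gth^2/s-2g\varepsilon s\le t|x'y'|-g\varepsilon s$. ∎

## 3 Uniform Point Sets

Put $\lambda_n=\big(\varepsilon^{-(d-1)/2}\log n\big)^{1/d}$.

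**Theorem 4.** *Let $d\ge2$, $T>1$ and $\gamma>0$. There are $c,C>0$ such that for every $t\in(1,T]$ and all large enough $n$, a uniform set $P$ has both of the following properties with probability at least $1-n^{-\gamma}$.*

1. *Every pair at distance more than $C\lambda_n$ is chain-bridged.*
2. *Some mandatory pair has length at least $c\lambda_n$.*

By Lemma 1, the longest greedy edge then has length $\Theta(\lambda_n)$, and $t$-paths for pairs at distance at most $C\lambda_n$ make any graph a $t$-spanner. This distance is optimal, as one sees by deleting the pair in (2) from the complete graph.

**Theorem 5.** *Let $d\ge2$, $t>1$ and $\gamma>0$. There are $c,C>0$ such that for large enough $n$, with probability at least $1-n^{-\gamma}$, a uniform set is locally-$C(\log n)^{2/(d+1)}$-bridged but not $c(\log n)^{2/(d+1)}$-bridged.*

We first explain the two exponents in the plane. A single bridge saves a constant. For a pair at distance $r$, this pays for a sideways detour of order $\sqrt r$, so we can search an area of order $r^{3/2}$. A chain saves an amount proportional to $r$, so we can search an area of order $r^2$.

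We use McDiarmid's inequality [9]: if changing one of $k$ independent variables changes a function by at most $2$, then the function falls $a$ below its mean with probability at most $e^{-a^2/(2k)}$. Until the proof of Theorem 5, constants do not depend on $t\in(1,T]$, except for the lower thresholds on $n$ and $r$.

### Finding a Tube

Choose $\ell$ so that cells have volume $1$.

**Lemma 6.** *Let $x,y\in Q$, $r=|xy|$ and $0<\mu\le1/8$, with $\mu r$ large enough. With probability at least $1-3\exp(-c\mu^{d-1}r^d)$ there is a tube with at least $cr/\ell$ good cells whose axis $x'y'$ satisfies*
$$|xx'|+|x'y'|+|y'y|\le r+8\mu^2r.$$
*The tube lies within distance $\mu r$ of the middle half $I$ of the segment $xy$.*

*Proof.* Let $o$ be the midpoint of $xy$. Shrinking $Q$ about $o$ to diameter $r$ shows that $Q$ contains a ball $B$ of radius $r/(2\sqrt d)$ within distance $r$ of $o$. By convexity,
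$$I+\mu(B-o)\subseteq(1-\mu)[x,y]+\mu B\subseteq Q.$$
The left side contains a cylinder of length $r/2$ and radius $\mu r/(2\sqrt d)$ parallel to $xy$. Pack it with parallel tubes of $\lfloor r/(2\ell)\rfloor$ cells each, using $m=\Theta(\mu^{d-1}r^d)$ cells in total. The ends of each axis have axial distance at least $r/8$ from $x$ and $y$, and distance at most $\mu r$ from the line $xy$. This gives the length bound.

By Chernoff's bound, the number $X$ of points in the cells lies in $[m/2,2m]$ except with probability $2e^{-cm}$. Given such an $X$, each cell is good with probability
$$X(X-1)(\nu/m)^2(1-1/m)^{X-2}\ge p_0,$$
where $p_0>0$ is a constant. Moving one point affects at most two cells. So at least $p_0m/2$ cells are good, except with probability $e^{-p_0^2m/16}$. In some tube, a fraction at least $p_0/2$ of the cells is then good. ∎

### Proof of Theorem 4

Take $\mu$ to be a small constant times $\sqrt\varepsilon$. Lemmas 3 and 6 give a chain from $x$ to $y$ with saving at least $c\varepsilon r/(10T)-8t\mu^2r=\Omega(\varepsilon r)$, except with probability $3\exp(-c\varepsilon^{(d-1)/2}r^d)$.

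Let $Z=\mathbb Z^d\cap Q$. Call $z\in Z$ *$r$-certified* if for every $y\in Z$ with $\big||zy|-r\big|\le2\sqrt d$, some chain from $z$ to $y$ has saving at least $4t\sqrt d$ and uses only pairs of length at most $r$. For $r\ge r_0(t,d)$, a union bound gives
$$\Pr[z\text{ is not }r\text{-certified}]\le Cr^d\exp\big(-c\varepsilon^{(d-1)/2}r^d\big).\tag{1}$$

Suppose that $z=\lfloor a\rfloor$ is $r$-certified and $|ab|>r$. Let $x$ be the point of the segment $ab$ with $|ax|=r$, and let $y=\lfloor x\rfloor$. Viewed as a chain from $a$ to $b$, the chain from $z$ to $y$ costs at most
$$t|az|+\big(t|zy|-4t\sqrt d\big)+t|yx|+t|xb|\le t|ab|.\tag{2}$$
So $(a,b)$ is chain-bridged. Part 1 follows from (1) with $r=C\lambda_n$ and a union bound over $Z$.

For part 2, place $\Omega(n/V)$ disjoint cells of volume $V=\frac14\ln n$ in $Q$. Each is good with probability $n(n-1)(\nu V/n)^2(1-V/n)^{n-2}=\Omega(V^2n^{-1/4})$. We expect $\Omega(n^{3/4})$ good cells, so by McDiarmid's inequality one exists except with probability $e^{-\Omega(\sqrt n)}$. Its pair is mandatory and has length $\Omega(\lambda_n)$. ∎

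### Proof of Theorem 5

*Upper bound.* Let $r=C(\log n)^{2/(d+1)}$ and condition on two points $a,b$ with $|ab|>r$. Let $y$ be the point of $ab$ with $|ay|=r$. Apply Lemma 6 with $x=a$ and $\mu=c/\sqrt r$ to the other $n-2$ points; its proof is unchanged. The tube contains neither $a$ nor $b$ and lies within distance $r$ of $a$.

A single good cell saves at least $\varepsilon s-8t\mu^2r\ge0$ from $a$ to $y$, so its pair bridges $(a,b)$. The failure probability is $3\exp(-\Omega(r^{(d+1)/2}))$, which allows a union bound over all pairs.

*Lower bound.* Let $L=c(\log n)^{2/(d+1)}$, and first consider a Poisson process of intensity $1$. Fix $x,y$ with $|xy|=L+2$ and put $f(z)=|xz|+|zy|-|xy|$. For a small constant $\beta>0$, consider two events.

- (a) The set $\{f\le8\}$ contains exactly two points $a,b$, with $|ax|<1$ and $|by|<1$.
- (b) For each $j$ with $8\le2^j\le L$, every cube of the grid of side $\beta2^j$ that lies in $\{8<f\le2^{j+2}\}$ contains at least three points.

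For $\phi\le4L$, the set $\{f\le\phi\}$ has volume $O(L^{(d+1)/2}\phi^{(d-1)/2})$. So (a) has probability $\exp(-O(L^{(d+1)/2}))$, and (b) concerns $O(L^{(d+1)/2})$ cubes for each $j$. If $\pi_j$ is the success probability of one such cube, then $\sum_j\log(1/\pi_j)=O(1)$. Increasing events of a Poisson process are positively correlated (Harris's inequality [8]), so (b) also has probability $\exp(-O(L^{(d+1)/2}))$.

The two events concern disjoint regions. For small $c$ they therefore hold together with probability at least $n^{-1/2}$. There is room in $Q$ for $\Omega(n/L^d)$ independent trials, and all fail with probability at most $\exp(-n^{1/3})$. Conditioning on exactly $n$ points multiplies this bound by $O(\sqrt n)$.

Now suppose (a) and (b) hold and a mandatory pair $(p,q)$ bridges $(a,b)$. Then $f(p)>8$, and the bridging inequality gives
$$|pq|\ge|ap|+|pb|-|ab|\ge f(p)-4\ge f(p)/2.$$
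Mandatory pairs are greedy edges, so by Theorem 4 we may assume $|pq|\le L/2$. Hence $2^j\le f(p)<2^{j+1}$ for some $j$ covered by (b).

The ellipse of $(p,q)$ contains the ball of radius $\min(\varepsilon,1)2^{j-2}$ about $p$. As $f$ is convex and $2$-Lipschitz, half of this ball lies in $\{8<f\le2^{j+2}\}$. That half contains a grid cube, and hence three points, a contradiction. Since $|ab|>L$, the set is not $L$-bridged. ∎

## 4 Algorithms

Here $t$ and $d$ are fixed. We use a real RAM with square roots and, for bucketing, the floor function. Our main tool is a separate search radius for every bucket.

Bucket the points by $\lfloor a\rfloor$. For each $z\in Z$, try $r=r_0,2r_0,4r_0,\dots$ until $z$ is $r$-certified, and call the result $r(z)$. We take $r_0\ge2\sqrt d$. The search ends because the condition is vacuous for very large $r$.

The test involves only the $N(z,r)$ points within distance $4tr$ of $z$. It is a shortest path computation in which mandatory pairs of length at most $r$ have weight $|pq|$ and all other pairs have weight $t|pq|$. So it takes time polynomial in $r+N(z,r)$.

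For each fixed $k$, the Cauchy–Schwarz inequality and (1) give
$$\mathbb E\sum_{r\le r(z)}\big(r+N(z,r)\big)^k\le\sum_rO(r^{dk})\Pr[r(z)\ge r]^{1/2}=O(1),\tag{3}$$
where $r$ runs over $r_0,2r_0,\dots$. Call work *local to $z$* if it takes time polynomial in $r(z)+N(z,r(z))$. By (3), finding all radii and doing local work at every $z$ takes $O(n)$ expected time.

A pair $(a,b)$ is a *candidate* if $|ab|\le\min(r(\lfloor a\rfloor),r(\lfloor b\rfloor))$. By (2), all other pairs are chain-bridged. Listing the candidates at $a$ in sorted order is local to $\lfloor a\rfloor$.

### 4.1 Testing $t$-spanners

**Theorem 7.** *Given a uniform set $P$ and any edge set $E$, which may depend on $P$, we can decide whether $E$ is a $t$-spanner in $O(n+|E|)$ expected time.*

*Proof.* Order all adjacency lists by edge length rounded up, using one counting sort. By Lemma 1 it suffices to test each candidate $(a,b)$ inside its ellipse. At each point of the ellipse we read the adjacency list only up to length $\lceil t|ab|\rceil$. This meets only points within distance $4tr(z)$ of $z=\lfloor a\rfloor$, so the work is local to $z$. ∎

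### 4.2 Greedy Spanner

**Theorem 8.** *There is an algorithm that computes the greedy spanner of any $n$ points in $\mathbb R^d$ in $O(n^2\log n)$ time, and that takes $O(n)$ expected time on uniform sets.*

*Proof.* We avoid sorting the candidates globally. Call the following procedure on every candidate, and store each answer so that no candidate is evaluated twice.

> **Decide$(a,b)$**
> 1. List the candidates that precede $(a,b)$ in the greedy order and have both ends in its ellipse.
> 2. Call Decide on each of them.
> 3. Accept $(a,b)$ if the accepted pairs among them contain no $t$-path from $a$ to $b$.

Every greedy edge is a candidate by Lemma 1, and every $t$-path stays in the ellipse. By induction along the greedy order, exactly the greedy edges are accepted.

In step 1 we read the sorted candidate lists only up to length $|ab|$. Apart from recursive calls, the work is therefore local to $\lfloor a\rfloor$, and the expected total is $O(n)$. For the worst case, alternate the steps of this algorithm with those of the $O(n^2\log n)$ algorithm of [6], and stop when either finishes. If $P\not\subseteq Q$, run only the latter. ∎

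## 5 Arbitrary Point Sets

In *Orthogonal Vectors* we are given sets $A,B\subseteq\{0,1\}^D$ of $N$ nonzero vectors each, and ask whether some $a\in A$ and $b\in B$ have no common $1$. Williams [12] showed that an $N^{2-\delta}D^{O(1)}$ time algorithm, for any $\delta>0$, would refute SETH.

**Theorem 9.** *Fix a rational $t>1$. From an instance of Orthogonal Vectors we can construct $n=O(ND^2+D^2\log(ND))$ points in the plane, with integer coordinates of $O(\log(ND))$ bits, and two marked subsets of them, with the following property. The greedy $t$-spanner has an edge between the marked subsets if and only if there is an orthogonal pair. The construction takes $n\log^{O(1)}(ND)$ time.*

*Hence, under SETH, the greedy $t$-spanner cannot be computed in $O(n^{2-\delta})$ time for any $\delta>0$.*

We begin with an overview. We build a directed network with one *lane* per coordinate, in which $a$ reaches $b$ exactly when they have a common $1$. This graph is familiar from lower bounds for the diameter [1, 11]. The difficulty is to make the greedy algorithm draw it, crossings included, and to ensure that any extra edge lengthens a route from $a$ to $b$. We then bend the drawing until a directed path from $a$ to $b$ is only just a $t$-path. Crossings in greedy spanners were studied in [7], where a zigzag is also used to force a long edge across shorter ones.

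Throughout, $G$ is the greedy spanner, with ties broken arbitrarily. The constants $\eta,C_0,m,K,\alpha,C_1,Y,q,\kappa,C_2,C_3,C_4$ are chosen in this order and depend only on $t$.

### 5.1 Wires and Cores

Identify the plane with $\mathbb C$. Let $\theta=\arccos(1/t)$ and $\alpha_0=\theta/2$, and let $\alpha<\pi/4$ be slightly larger than $\alpha_0$. Put $e_1=e^{\mathrm i\alpha}$ and $e_2=e^{-\mathrm i\alpha}$.

We design the network in model coordinates $(x,y)$. A point has *level* $\Phi=x+y$ and *offset* $w=x-y$. The *straight drawing* places it at
$$xe_1+ye_2=\Phi\cos\alpha+\mathrm i\,w\sin\alpha.$$
The directed edges of the network are called *links*. Each is a step $(\ell,0)$, of type 1, or a step $(0,\ell)$, of type 2. The length of a link thus equals its increase in level. A *wire* is a directed path of links.

Call a pair *flat* if $|uv|\le|\Phi(u)-\Phi(v)|$. In the straight drawing this means that $u$ and $v$ are comparable coordinatewise. We must prevent flat edges other than links.

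Wires meet only in *cores*, which we describe in the straight drawing, centred at the origin. The four *arms* are the sets $\{\pm ke_j:1\le k\le K\}$, one for each sign and each $j\in\{1,2\}$. Consecutive core points on each of the lines $\mathbb Re_1$ and $\mathbb Re_2$ are joined by links.

- A *junction* consists of the origin and three arms. It merges two wires or splits one.
- For $t<2$, an *overpass* consists of the four arms and two points $\pm h$ of level $0$. Here $h=\mathrm iH$, with $H$ slightly smaller than $H_0=\sin\alpha_0+\cos\alpha_0\tan\theta$.
- For $t\ge2$, choose even integers $m>4t$ and $m'$ with $m+2m'=tm$. An *overpass* consists of the integer points $(0,y)$ with $1\le|y|\le K$, the integer points $(x,0)$ with $m\le|x|\le K$, and two *detours*. One detour runs in unit steps from $p=(-m,0)$ via $(-m,-m')$ to $(0,-m')$. The other is its negative.

In the last case, we move the first, third, fifth, … interior points of each detour perpendicularly to their segments, by an amount that is tiny compared with $\alpha-\alpha_0$. They keep their old levels. Detour edges are not links, and after this move they are not flat.

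An overpass omits the origin, so its two wires cross without a common vertex.

**Lemma 10.** *Suppose $P$ contains a core and no other point within distance $K/2$ of its centre. Suppose also that $G$ contains those links of the core that have an endpoint farther than $K/4$ from the centre. Then $G$ contains all links of the core, and no other flat pair of core points.*

*Proof.* **Case $t<2$.** We verify strict inequalities at $\alpha=\alpha_0$ and $H=H_0$. They persist when we first decrease $H$ and then increase $\alpha$ slightly. Write $c=\cos\alpha_0$ and $s=\sin\alpha_0$.

The ellipse of a link of length $\ell$ has semi-minor axis $\frac\ell2\tan\theta$. The points $\pm h$ have distance $H_0c=(\frac12+\frac1t)\tan\theta>\tan\theta$ from both lines, so they lie in the ellipse of no link. An arm point has distance at least $\sin\theta>\frac12\tan\theta$ from the other line. Hence the unit links near the centre are mandatory.

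In an overpass, the distance from $h$ to $e_1$ is $tc$. The projection of $h$ onto $\mathbb Re_1$ has coordinate $H_0s<1$. So the only other points that can be within distance $tc$ of $h$ are $-e_2$ and $-h$. A path from $h$ to $e_1$ through $-e_2$ has length at least $tc+2c>t^2c$. A path through $-h$ has length at least $2H_0+tc>t^2c$. So $G$ joins $h$ to $e_1$. By symmetry it also joins $h$ to $-e_2$, and $-h$ to $-e_1$ and $e_2$.

After the perturbation, the two upper arms and $h$ form a left-to-right path in $G$ whose edges make angles less than $\theta$ with the real axis. All its subpaths are $t$-paths, so by Lemma 2 it has no chords in $G$. The same holds for the lower arms and $-h$.

The ellipse of the link from $-e_1$ to $e_1$ contains no points other than $\pm e_1,\pm e_2$. Since chords are excluded, the only possible alternative path is $-e_1,-e_2,e_2,e_1$. Its length $2+4s$ exceeds $2t$, because $4s^2=2(t-1)/t>(t-1)^2$. So this link is in $G$, and likewise the link from $-e_2$ to $e_2$.

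Every flat pair of an overpass lies on one of its two wires or on one of the two paths through $\pm h$. Every flat pair of a junction lies on a wire. Wires have no chords either, since $\alpha<\theta$. Finally, the four path edges at $\pm h$ are not flat, since $tc>1$.

**Case $t\ge2$.** Now $\alpha>\pi/6$, so for $(x,y)\ne(0,0)$,
$$|xe_1+ye_2|\ge(|x|+|y|)\sin\alpha>(|x|+|y|)/2.\tag{4}$$
The unit links and detour edges are therefore shorter than all other pairs in the core. They form a forest, so those near the centre are all inserted. For a junction we finish as in the first case.

In an overpass, the ellipse of the link from $(0,-1)$ to $(0,1)$ contains only points of the same line. This link is the shortest pair across the gap, so it is in $G$. Hence $G$ contains the tree $\mathcal T$ formed by the detours and all links except $(p,-p)$. We claim that $(p,-p)$ is the only pair without a $t$-path in $\mathcal T$.

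First take $\alpha=\alpha_0$ and leave the detours unmoved. Put $f(x,y)=tx+y$. Projecting onto $e_1$ gives $f(v)-f(u)\le t|uv|$, with equality only if $u$ and $v$ have the same $y$-coordinate. Let $\rho$ be the distance along $\mathcal T$ to the origin. On the negative half of $\mathcal T$ we have:

| point | $\rho$ | $-f$ |
|---|---|---|
| $(0,y)$, $y<0$ | $-y$ | $-y$ |
| $(x,-m')$, $-m\le x<0$ | $m'-x$ | $m'-tx$ |
| $(-m,y)$, $-m'\le y\le0$ | $tm+y$ | $tm-y$ |
| $(x,0)$, $x\le-m$ | $tm-m-x$ | $-tx$ |

So $\rho\le-f$, with equality only in the first row and at $p$. Up to symmetry there are three kinds of pairs.

- If $u$ is in the negative half and $v$ in the positive half, their tree distance is $\rho(u)+\rho(v)\le f(v)-f(u)\le t|uv|$. Equality holds throughout only for $(p,-p)$.
- If $u$ is in one of the last three rows and $v=(0,y)$ with $-m'\le y<0$, their tree distance is $\rho(u)-\rho(v)\le f(v)-f(u)\le t|uv|$. One of these inequalities is strict.
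- For all other pairs the tree path is monotone in both coordinates. By (4) it is strictly shorter than $t|uv|$ once $\alpha>\alpha_0$.

The strict inequalities survive increasing $\alpha$ and then moving the detour points. That move makes the tree distance of $(p,-p)$ exceed $2tm$, which proves the claim.

By Lemma 2, the only core pair outside $\mathcal T$ that can be in $G$ is $(p,-p)$. Its ellipse contains only core points, so it must be in $G$. ∎

### 5.2 The Point Set

Let $W=C_2D$ and $\Lambda=C_3D$. Let $R=\Lambda2^J$, with $J$ minimal such that $R\ge C_4(ND)^2$, and let $S=(q+q^3)R$. We take $K,Y,C_2,C_3$ to be multiples of $4$.

A wire can hold, raise or lower its offset by repeating the type patterns $12$, $112$ or $122$. Concatenating these never gives three equal types in a row. To form a core at offset $w$, the wires involved move to offsets $w\pm K$. They enter and leave each arm by a link of the other type.

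**The clusters.** At levels below $-S$, lane $i\in\{1,\dots,D\}$ runs with unit steps at offset $iY$. Each $a\in A$ gets its own range of $O(D)$ levels below $-S-2W$. Its wire starts at a *terminal*, also called $a$, at offset $-W$ and rises to offset $0$. This part is the *stem* of $a$.

The wire then treats the lanes in order, approaching lane $i$ at offset $(i-\frac12)Y$.

- If $i$ is the position of the last $1$ of $a$, the wire merges into lane $i$ and stops.
- Otherwise, if $a_i=1$, it first splits off a branch that merges into lane $i$. Then, whether or not $a_i=1$, it crosses lane $i$ at an overpass.

Cores are placed one at a time, a large constant number of levels apart, and the lanes extend well past all of them. The cluster for $B$ is built in the same way and then reflected by $(x,y)\mapsto(-y,-x)$, with directions reversed. The marked subsets are the stems of $A$ and the stems of $B$.

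**The middle.** Between levels $-S$ and $S$ there are only the lanes, and their steps grow towards level $0$. Define the *depth* of a point as $\xi=\max(S-|\Phi|,0)$.

For $\xi<\Lambda$ the step length is $\ell=1$. For $\Lambda2^j\le\xi<\Lambda2^{j+1}$ with $0\le j<J$, it is $\ell=2^j$. In this range lane $i$ moves from offset $iY2^j$ to offset $iY2^{j+1}$, all lanes starting together. For $\xi\ge R$ the step length is $\ell=2^J$ and the lanes hold their offsets. Steps of length $\ell$ have their ends in $\ell\mathbb Z^2$.

Every point outside the stems satisfies
$$|w|\le3DY\ell,\qquad D\ell\le D+\min(\xi,R)/C_3.\tag{5}$$
The clusters have $O(ND^2)$ points and the middle has $O(D^2\log(ND))$. Lanes can be entered only on the left and exited only on the right. So *there is a directed path from $a$ to $b$ exactly when $a$ and $b$ have a common $1$.*

**Bending.** Put $\tau=t\cos\alpha>1$ and $\omega_0=\arccos(1/\tau)$. Define an odd step function $\omega$ by
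$$\omega(\sigma)=\begin{cases}j\omega_0/q&\text{if }jR\le\sigma<(j+1)R,\ 0\le j<q,\\ \omega_1&\text{if }qR\le\sigma<S,\\ \omega_0&\text{if }\sigma\ge S.\end{cases}$$
Let $\Gamma(\sigma)=\int_0^\sigma e^{-\mathrm i\omega}$ and $g(\sigma)=\tau\operatorname{Re}\Gamma(\sigma)-\sigma$. Choose $\omega_1$ so that
$$g(S)=g_0:=tW\sin\alpha\sin\omega_0+\kappa/4.$$
Here $\kappa\in(0,1)$ is the constant of Lemma 11 below, which does not depend on $g_0$.

The function $g$ increases on $[0,qR]$, with $g(R)=(\tau-1)R\ge2g_0$ and $g(qR)\le(\tau-1)qR$. So its slope on $[qR,S]$ lies between $-(\tau-1)/q^2$ and $-(\tau-1)/(2q^3)$. Beyond $S$ it is constant. Consequently $0<\omega_1-\omega_0=O(q^{-2})$, all jumps of $\omega$ are $O(1/q)$, and
$$g(|\Phi|)\ge g_0+\frac{\tau-1}{2q^3}\min(\xi,R)\qquad\text{for }|\Phi|\ge R.\tag{6}$$

The set $P$ is the image of the network under the map
$$M(x,y)=\tfrac12\big(e_1\Gamma(2x)+e_2\Gamma(2y)\big),$$
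a planar Chebyshev net. Near the cores and stems, $M$ is congruent to the straight drawing. No link has a breakpoint of $M$ in its interior, so *$M$ preserves the length of every link*. Moreover,
$$|M(x,y)-\cos\alpha\,\Gamma(\Phi)|\le|w|,\qquad M(-y,-x)=-\overline{M(x,y)}.\tag{7}$$

Call a pair *near* if its levels differ by at most $R$, and *far* otherwise. By (5) and (7), far pairs have distance $\Omega(R)$. Around a near pair, $\omega$ varies by $O(1/q)$. After a rotation, difference vectors there agree with the straight drawing up to relative error $O(1/q)$. The spacing of the layout therefore gives the following properties.

- **(P1)** Three consecutive links include both types, unless all three lie in a core.
- **(P2)** If $u$ is farther than $K/4$ from every core centre and $\ell$ is the step length at $u$, then all points within distance $C_0\ell$ of $u$ lie on one wire through $u$.
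- **(P3)** Only points of a core lie within distance $K/2$ of its centre. No other core, terminal or end of a lane lies within distance $2C_1$ of a core.

### 5.3 Near Pairs

**Lemma 11.** *All links are in $G$. There is a constant $\kappa>0$ such that every other near edge $uv$ of $G$ satisfies $|uv|\ge|\Phi(u)-\Phi(v)|+\kappa$.*

*Proof.* Consider a link with an endpoint farther than $K/4$ from every core centre. By (P2), its ellipse contains only points of its wire. The directions of the links there make acute angles with each other. So every other pair of these points that straddles the link is longer than the link, and the link is inserted. Lemma 10 supplies the remaining links. It also proves the second claim for pairs within a core, as there are only finitely many kinds of core.

Let $uv$ be any other near edge, with $\Phi(u)\le\Phi(v)$. By symmetry we may assume $\Phi(u)\le0$. Rotate as above, and let $\psi\in(-\pi,\pi]$ be the direction of $v-u$. If $|\psi|>\alpha_0+\eta$, then
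$$(\Phi(v)-\Phi(u))\cos\alpha\le|uv|\cos(\alpha_0+\eta/2),$$
because $1/q$ and the movement of the detours are small compared with $\eta$. We have $\alpha<\alpha_0+\eta/4$, and distances in $P$ are bounded below by a constant, so the claim follows. It remains to rule out $|\psi|\le\alpha_0+\eta$.

Define the *gain* of a link of length $\ell$ and direction $\phi$ as $\ell(t\cos(\phi-\psi)-1)$. Let $\pi$ be a wire from $u'$ to $u''$. The law of cosines and the inequality $\sqrt{X^2+X'}\le X+X'/(2X)$ give
$$t|uu'|+|\pi|+t|u''v|\le t|uv|-\operatorname{gain}(\pi)+2t|uu'|+\frac{t|uu''|^2}{2|uv|}.\tag{8}$$

For $|\psi|\le\alpha_0$, both numbers $t\cos(\psi\pm\alpha_0)-1$ are nonnegative, and their sum is at least $2t\cos^2\alpha_0-2=t-1$. By continuity we can fix $\eta$, depending only on $t$, with the following property. For $|\psi|\le\alpha_0+\eta$, three links that include both types and have lengths in $[\ell/2,2\ell]$ have total gain at least $(t-1)\ell/4$.

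Let $\ell$ be the step length at $u$. In each of the following cases, Lemma 2 contradicts $uv\in G$.

1. Suppose $|uv|<C_0\ell$. By (P2) and (P3), a wire joins $u$ to $v$. Its length is at most $(1+O(1/q))|uv|/\cos\alpha<t|uv|$.
2. Suppose $|uv|\ge C_0\ell$ and $u$ is not in a core. Apply (8) to the three links after $u$, using (P1). For large $C_0$ the gain exceeds the last term.
3. Suppose $u$ is in a core and $|uv|\ge C_1$. Let $u'$ be the tip of an outgoing arm, so $|uu'|\le2K$. Follow the wire from $u'$ for $O(K)$ links, until the gain exceeds $4tK+2$. For large $C_1$ the last term of (8) is below $1$.
4. Suppose $u$ is in a core and $C_0\le|uv|<C_1$. By (P3), $v$ is in no core and is preceded by three links. Argue as in case 2, backwards from $v$. ∎

### 5.4 Far Pairs

**Lemma 12.** *Every far edge of $G$ joins the stems of two orthogonal vectors. If there is an orthogonal pair, then $G$ has a far edge.*

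*Proof.* Let $\Delta=\Phi(v)-\Phi(u)>R$. From any point $u$ we can *jump* to a vertex $u'$ of any chosen lane at nearly the same level. Define the price of the jump as $t|uu'|+|\Phi(u)-\Phi(u')|$. It is $O(W)$ on stems and $O(D\ell)$ elsewhere, with constants independent of $C_2$ and $C_3$. If we jump from $u$ and $v$ to the same lane, the left side in Lemma 2 is at most $\Delta$ plus the two prices.

Suppose first that $\Phi(u)\ge-R$. Then $0\le\omega\le\omega_1$ between the two levels. Projecting onto the direction $-\omega_1/2$ and using (5) and (7), we get
$$t|uv|\ge\tau\cos(\omega_1/2)\,\Delta-O(W+R/C_3).$$
The factor $\tau\cos(\omega_1/2)$ exceeds $1$ by a constant, and the prices are $O(W+R/C_3)$. So $uv\notin G$ for large $C_3$ and $C_4$. The case $\Phi(v)\le R$ is symmetric.

Now let $\Phi(u)<-R$ and $\Phi(v)>R$. Define the *credits* $\chi(u)=\Phi(u)-t\operatorname{Re}u$ and $\chi(v)=t\operatorname{Re}v-\Phi(v)$. Then
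$$t|uv|\ge t\operatorname{Re}(v-u)=\Delta+\chi(u)+\chi(v).\tag{9}$$

By (7), $\chi\ge g(|\Phi|)-t|w|$. For large $C_2$ and $C_3$, (5) and (6) then show that the credit of a point outside the stems exceeds the price of its jump to any lane by at least $1$.

On a stem, the formula for $M$ gives exactly
$$\chi=g_0+tw\sin\alpha\sin\omega_0\ge\kappa/4,$$
with equality at the terminal. A stem point needs no jump, because wires connect it to every lane at which its vector has a $1$.

So unless $u$ and $v$ lie on the stems of orthogonal vectors, some lane is accessible to both for less than their credits. Then (9) and Lemma 2 give $uv\notin G$. This proves the first claim.

Finally, let $a$ and $b$ be orthogonal, put $\Delta=\Phi(b)-\Phi(a)$, and suppose that $G$ has no far edge. There is no directed path from $a$ to $b$. So every path between them uses a link backwards or uses an edge that is not a link. By Lemma 11, its length is at least $\Delta+\kappa$.

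On the other hand, (7) shows that the imaginary parts of $a$ and $b$ differ by $O(ND)$, while their real parts differ by $\Omega(R)$. Hence for large $C_4$,
$$t|ab|\le\Delta+\kappa/2+O\big((ND)^2/R\big)\le\Delta+3\kappa/4.$$
This contradicts the fact that $G$ is a $t$-spanner. ∎

*Proof of Theorem 9.* Lemma 12 gives the required equivalence, and it remains to round the coordinates. Every comparison of lengths that we used to insert or exclude an edge holds with a margin bounded below by a positive constant. So does the final contradiction. Moving each point by at most $c/n$ changes the length of any simple path by at most $2c$, so all conclusions persist for a small constant $c$.

The diameter of $P$ is $O((ND)^2)$. It therefore suffices to evaluate $M$ to $O(\log(ND))$ bits and scale to integers, which takes polylogarithmic time per point. ∎

## 6 Conclusion

On uniform point sets, being a $t$-spanner is determined at distance $\Theta(\lambda_n)$, and the greedy spanner can be built in linear expected time in every fixed dimension. On arbitrary point sets, the exponent $2$ in Theorem 8 is optimal under SETH, already in the plane.

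Our algorithm has large constants, and we have not evaluated it experimentally. We also leave open whether the length of the longest greedy edge divided by $\lambda_n$ converges, and whether the worst-case running time can be lowered by subpolynomial factors.

## References

1. A. Abboud, V. Vassilevska Williams, J. Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. SODA 2016.
2. S. P. A. Alewijnse, Q. W. Bouts, A. P. ten Brink, K. Buchin. Distribution-sensitive construction of the greedy spanner. arXiv:1401.1085.
3. S. P. A. Alewijnse, Q. W. Bouts, A. P. ten Brink, K. Buchin. Computing the greedy spanner in linear space. arXiv:1306.4919.
4. I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.* 9, 1993.
5. G. Bar-On, P. Carmi. $\delta$-Greedy $t$-spanner. arXiv:1702.05900.
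6. P. Bose, P. Carmi, M. Farshi, A. Maheshwari, M. Smid. Computing the greedy spanner in near-quadratic time. *Algorithmica* 58, 2010.
7. D. Eppstein, H. Khodabandeh. On the edge crossings of the greedy spanner. arXiv:2002.05854.
8. G. Last, M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.
9. C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.
10. G. Narasimhan, M. Smid. *Geometric Spanner Networks.* Cambridge University Press, 2007.
11. L. Roditty, V. Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. STOC 2013.
12. R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoret. Comput. Sci.* 348, 2005.
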